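\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\vr{\operatorname{vr}}
\def\pvr{\operatorname{pvr}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}

\title[Extremal distances between projections]{The exact order of extremal distances between projections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute constant, how far apart all the $k$-dimensional projections of two convex bodies can be. Namely, we prove that for $k\le 3n/4$ any two convex bodies $K,L\subset\R^n$, symmetric or not, admit projections $P,Q$ of rank $k$ with
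$$
d_{BM}(PK,QL)\le C\max\left\{1,\ \sqrt{\frac{k}{\log(en/k)}},\ \frac{k^2}{n}\right\},
$$
and that this order is attained. For centrally symmetric bodies the same holds for all $k\le n$. Rudelson had found the answer up to powers of $\log n$ in the symmetric case. We also obtain the sharp statements for sections and for the product of the two volume ratios.
\end{abstract}

\maketitle

\section{Introduction.}

Passing to projections or sections can bring two distant convex bodies much closer to each other. The extent of this effect has been studied since the work of Bourgain and Milman \cite{BM}; see also \cite{LT,MT,R}. For convex bodies $K,L\subset\R^n$, the Banach--Mazur distance is
$$
d_{BM}(K,L)=\inf\{\lambda>0\ |\ K-u\subset T(L-v)\subset\lambda(K-u)\},
$$
where $T$ runs over invertible linear maps and $u,v$ over $\R^n$. Put
$$
\delta_k(K,L)=\inf_{P,Q}d_{BM}(PK,QL),
$$
where $P,Q$ are projections of rank $k$. Let $\Delta(k,n)$ be the supremum of $\delta_k(K,L)$ over centrally symmetric bodies in $\R^n$, and let $\Delta^*(k,n)$ be the supremum over all convex bodies.

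The two ends of the range of $k$ are classical. Dvoretzky's theorem gives $\Delta(k,n)\sim1$ for $k\le c\log n$. The theorems of John and Gluskin \cite{G81} give $\Delta(n,n)\sim n$. In between, Rudelson \cite{R} proved that $\Delta(k,n)$ equals $\max\{\sqrt k,k^2/n\}$ up to powers of $\log n$. The lower estimate is
\begin{equation}\label{old}
\Delta(k,n)\gtrsim\max\left\{\sqrt{\frac{k}{\log(en/k)}},\ \frac{k^2}{n\log\log n}\right\}.
\end{equation}
Here the first term comes from the pair $B_1^n,B_2^n$ \cite{BF,CP,G88}, and the second from Rudelson's construction. When one of the two bodies is an ellipsoid, the isomorphic Dvoretzky theorem \cite{MS,LT} shows that the first term is optimal for $k\ge\log n$. Without symmetry there is a further obstacle: some bodies have all their $k$-dimensional projections at distance at least $ck/\sqrt{n\log n}$ from every symmetric body \cite{GLT}.

Our main result gives the exact order, with or without symmetry. Write
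$$
\varphi(k,n)=\max\left\{1,\ \sqrt{\frac{k}{\log(en/k)}},\ \frac{k^2}{n}\right\}.
$$

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ such that
\begin{align*}
c\,\varphi(k,n)&\le\Delta(k,n)\le C\varphi(k,n) &&\text{for }1\le k\le n,\\
c\,\varphi(k,n)&\le\Delta^*(k,n)\le C\varphi(k,n) &&\text{for }1\le k\le 3n/4.
\end{align*}
\end{theorem}

Thus the phase transition occurs at $k\sim n^{2/3}(\log n)^{-1/3}$. Below it, \emph{any} two convex bodies have projections as close to each other as the isomorphic Dvoretzky theorem guarantees for one body and the ball. Applying that theorem twice would only give the square of this bound.

The lower bound is already detected by volumes. Recall that the volume ratio $\vr(K,L)$ of two $k$-dimensional bodies is the infimum of $(|K|/|TL|)^{1/k}$ over affine maps $T$ with $TL\subset K$. Galicer, Litvak, Merzbacher and Pinasco \cite{GLMP} initiated its study for projections. They showed that for every $K$ there is $L$ with $\vr(PK,QL)\gtrsim k/\sqrt n$ for all $P,Q$, up to logarithmic factors. Litvak \cite{Li} recently showed that for $k\le n/2$ the largest possible value of $\inf_{P,Q}\vr(PK,QL)$ has order $\max\{1,\sqrt{k/\log(en/k)}\}$. For the modified Banach--Mazur distance $d_m(K,L)=\vr(K,L)\vr(L,K)$ we obtain the following.

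\begin{theorem}\label{mod}
For $1\le k\le 3n/4$,
$$
\sup_{K,L}\ \inf_{P,Q}\ d_m(PK,QL)\sim\varphi(k,n),
$$
where $K,L$ are convex bodies in $\R^n$ and $P,Q$ are projections of rank $k$. If the supremum is restricted to centrally symmetric bodies, this holds for all $k\le n$.
\end{theorem}

For the upper bounds we follow Rudelson's strategy of attaching a single parameter $t$ to each body. Set
$$
\kappa=\begin{cases}\sqrt{k/\log n}&\text{if }k\le n^{0.7},\\ \sqrt k\,\log n&\text{if }k>n^{0.7}.\end{cases}
$$

\begin{theorem}\label{structure}
There are absolute constants $c_0,n_0,C,c>0$ with the following property. Let $n\ge n_0$, $1\le k\le c_0n$, and let $K\subset\R^n$ be a convex body. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some $k$-dimensional projection of $K$ is at distance at most $C$ from $B_2^k$.
\item[(b)] There are $t\ge1$ and affine surjections $T_1,T_2:\R^n\to\R^k$ such that $d_{BM}(T_2K,B_2^k)\le C\kappa/t$ and
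$$
c\left(B_1^k+\frac t\kappa\sqrt{\frac kn}\,B_2^k\right)\subset T_1K\subset C\left(tB_1^k+\sqrt{\frac kn}\,B_2^k\right).
$$
\end{enumerate}
\end{theorem}

For $k\le n^{0.7}$ the inner ball has radius $t\sqrt{\log n}/\sqrt n$. Rudelson's inclusion for symmetric bodies (\cite[Section~4]{R}, see also \cite[Section~5]{GLMP}) has $t/(\sqrt n\log n)$ in its place.

The difficulty is that the two inclusions depend on different quantities. The inner one is governed by the Gaussian width of a \emph{small} piece of $K-K$, while the outer one must hold for the whole body. We connect them by selecting coordinates in two stages. The first stage gains the factor $\sqrt{\log n}$ but leaves an error, which is an odd function of random signs. Having no quadratic part, this error is removed by the second stage even somewhat beyond the critical dimension $n^{2/3}$. In the lower bound, we avoid the factor $\log\log n$ of \eqref{old} by eliminating the unknown operator algebraically, so that no fine net is needed.

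Finally, the result has a dual form, in which the sections may pass through any prescribed interior points.

\begin{corollary}\label{dual}
Let $n\ge8$, $1\le k\le n/2$, and let $K,L\subset\R^n$ be convex bodies with the origin in their interiors. Then there are $k$-dimensional subspaces $E,F$ and a linear isomorphism $T:F\to E$ such that
$$
K\cap E\subset T(L\cap F)\subset C\varphi(k,n)\,(K\cap E).
$$
The order $\varphi(k,n)$ cannot be improved.
\end{corollary}

\section{Preliminaries.}

The letters $C,c$ denote positive absolute constants, which may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Volume is denoted by $|\cdot|$ and cardinality by $\#$. For a matrix, $\|\cdot\|$ and $\|\cdot\|_{HS}$ are the operator and Hilbert--Schmidt norms. The image of a body under an affine surjection onto $\R^k$ is affinely equivalent to one of its projections of rank $k$, so we do not distinguish between the two.

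For $S\subset\{1,\dots,m\}$, $P_S$ is the coordinate projection onto $\R^S$. A \emph{random subset of density} $\theta$ contains each index independently with probability $\theta$. By $g$ we denote a standard Gaussian vector and by $\eps$ a vector of independent random signs.

For a symmetric compact convex set $D\subset\R^m$, let $h_D$ be its support function and let $w(D)=\E h_D(g)$. We have
\begin{equation}\label{infconv}
h_{D\cap\rho B_2^m}(y)=\min_{z\in\R^m}\big(h_D(y-z)+\rho\|z\|_2\big).
\end{equation}
By Jensen's inequality, every matrix $B$ with $m$ rows satisfies
\begin{equation}\label{ideal}
\sqrt{2/\pi}\;\E h_D(B\eps)\le\E h_D(Bg)\le\|B\|\,w(D).
\end{equation}
By the Poincar\'e inequality, a $1$-Lipschitz function has variance at most $1$, both under the standard Gaussian measure and under the uniform probability on $[-1,1]^m$.

We now list the other known results that we use. The first is the non-symmetric proportional Dvoretzky--Rogers factorization of Litvak and Tomczak-Jaegermann \cite{LT}, in the form given in \cite[Section~3.2]{Y}.

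\begin{fact}\label{DR}
For every convex body $K\subset\R^n$ and $1\le m\le 3n/4$ there is an affine surjection $T:\R^n\to\R^m$ with $B_1^m\subset TK\subset C_0B_2^m$, where $C_0$ is an absolute constant.
\end{fact}

\begin{fact}[Gordon \cite{Go}]\label{gordon}
Let $G$ be a $d\times m$ standard Gaussian matrix and let $D\subset\rho B_2^m$ be symmetric, compact and convex. Then
$$
\E\min_{y\in S^{d-1}}h_{GD}(y)\ge w(D)-\rho\sqrt d,\qquad
\E\max_{x\in D}\|Gx\|_2\le w(D)+\rho\sqrt d .
$$
\end{fact}

\begin{fact}[Pisier's $K$-convexity estimate \cite{P}]\label{kconv}
Let $h$ be a norm on $\R^m$, let $f:\R^m\to\R^m$ be square integrable for the Gaussian measure, and let $A=\E f(g)g^T$. Then
$\E h(Ag)\lesssim\log(m+1)\,\big(\E h(f(g))^2\big)^{1/2}$.
\end{fact}

\begin{fact}[Matrix Chernoff inequality {\cite[Chapter~5]{Tr}}]\label{chernoff}
Let $\Lambda:\R^J\to\R^m$ be linear and let $S\subset J$ be a random subset of density $\theta$. Then
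$$
\E\|\Lambda P_S\|^2\lesssim\theta\|\Lambda\|^2+\log(m+1)\max_{i\in J}\|\Lambda e_i\|_2^2 .
$$
\end{fact}

\begin{fact}[Grothendieck--Pietsch factorization]\label{groth}
If a linear map $B$ satisfies $\|By\|_2\le b\|y\|_\infty$ on $\R^J$, then there are $\lambda_i\ge0$ with $\sum_{i\in J}\lambda_i=1$ such that $\|By\|_2^2\le\frac\pi2b^2\sum_{i\in J}\lambda_iy_i^2$ for all $y\in\R^J$.
\end{fact}

\begin{fact}[see \cite{AGM}]\label{volume}
(i) Every convex body $W\subset\R^d$ contains a translate of a symmetric convex body $W_0$ with $|W_0|\ge2^{-d}|W|\ge8^{-d}|W-W|$.

(ii) If $W\subset B_2^{2k}$ is a symmetric convex body with $|W|\ge v^{2k}|B_2^{2k}|$, then there is $\Pi:\R^{2k}\to\R^k$ with $\|\Pi\|\le1$ and $\Pi W\supset c(v)B_2^k$.
\end{fact}

The second inequality in (i) is due to Rogers and Shephard. Part (ii) is the volume ratio theorem of Szarek and Tomczak-Jaegermann \cite{ST}, applied to $W^\circ$ with the help of the Blaschke--Santal\'o inequality.

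\section{Auxiliary results.}

We begin with two general lemmas. The first says that the width of a set of small radius survives a few linear constraints.

\begin{lemma}\label{section}
Let $D\subset\R^m$ be symmetric, compact and convex. Let $P,\Phi$ be linear operators on $\R^m$ with $PD\subset\rho B_2^m$ and $\operatorname{rank}\Phi\le d$. Then
$$
w(PD)\le5\,w\big(P(D\cap\ker\Phi)\big)+4\rho\sqrt d .
$$
\end{lemma}

\begin{proof}
There are at most $5^d$ points $x_j\in D$ such that the sets $\Phi x_j+\frac12\Phi D$ cover $\Phi D$. For $x\in D$ choose $j$ and $x'\in D$ with $\Phi(x-x_j-x'/2)=0$. Then $x-x_j-x'/2\in\frac52(D\cap\ker\Phi)$. Hence
$$
w(PD)\le\rho\sqrt{2d\log5}+\tfrac12w(PD)+\tfrac52w\big(P(D\cap\ker\Phi)\big),
$$
and the lemma follows.
\end{proof}

The second is a standard selector argument; compare \cite{Ta}.

\begin{lemma}\label{selector}
Let $D\subset\R^m$ be symmetric, compact and convex. Let $\psi:\R\to\R$ be $2$-Lipschitz with $\psi(0)=0$, and let $S$ be a random subset of density $\theta$ of a set $J\subset\{1,\dots,m\}$. Then
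$$
\E\sup_{x\in D}\sum_{i\in S}\psi(x_i)\le\theta\sup_{x\in D}\sum_{i\in J}\psi(x_i)+4\,\E h_D(P_S\eps).
$$
\end{lemma}

\begin{proof}
By symmetrization, the left side exceeds the first term on the right by at most $2\,\E\sup_{x\in D}\sum_{i\in S}\eps_i\psi(x_i)$. Now apply the contraction principle for Lipschitz maps \cite[Chapter~4]{LeT}, conditionally on $S$.
\end{proof}

For the rest of this section, $n\ge n_0$, $1\le k\le c_0n$ and $m=\lfloor3n/4\rfloor$, where $n_0$ is large and $c_0$ is small. We fix a convex body $K$ with
\begin{equation}\label{position}
B_1^m\subset K\subset C_0B_2^m,\qquad D:=K-K\subset RB_2^m,\qquad R:=2C_0 .
\end{equation}
The relevant radius $\rho>0$ is one for which
\begin{equation}\label{critical}
a:=w(D\cap\rho B_2^m)=50\rho\sqrt k .
\end{equation}
After discarding $O(k)$ dimensions, this local width controls the full width up to a logarithm.

\begin{lemma}\label{removal}
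Assume \eqref{critical}. There is an orthogonal projection $P$ on $\R^m$ with $\operatorname{rank}(I-P)\lesssim k$ such that $D'=PD$ satisfies
$$
w(D')\lesssim a\log n\qquad\text{and}\qquad w(D'\cap\rho B_2^m)\lesssim a .
$$
\end{lemma}

\begin{proof}
Let $z(g)$ be the minimizer of least Euclidean norm in \eqref{infconv} for $y=g$. By the Poincar\'e inequality, $\E h_{D\cap\rho B_2^m}(g)^2\le a^2+\rho^2\le2a^2$. Therefore
$$
\E h_D(g-z(g))^2\le2a^2\qquad\text{and}\qquad\E\|z(g)\|_2^2\le 2a^2/\rho^2\lesssim k .
$$
Put $M=\E z(g)g^T$. Bessel's inequality gives $\|M\|_{HS}^2\lesssim k$, and Fact~\ref{kconv} gives $\E h_D((I-M)g)\lesssim a\log n$.

There is a subspace $E$ of codimension at most $4\|M\|_{HS}^2$ on which $M$ has norm at most $1/2$. Let $P$ be the orthogonal projection onto $(I-M)E$. Then $\operatorname{rank}(I-P)\lesssim k$, and $P=(I-M)B$ for some $B$ with $\|B\|\le2$. Applying \eqref{ideal} to the set $(I-M)^TD$, we get
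$$
w(D')=\E h_D\big((I-M)Bg\big)\le2\,\E h_D((I-M)g)\lesssim a\log n .
$$

For the second estimate apply Lemma~\ref{section}, with $\Phi=I-P$, to the set $D_1=\{x\in D\ |\ \|Px\|_2\le\rho\}$. It suffices to note that $PD_1=D'\cap\rho B_2^m$ and $P(D_1\cap\ker\Phi)\subset D\cap\rho B_2^m$.
\end{proof}

The next proposition is the main step. For $k\le n^{0.7}$ it turns the loss of $\log n$ in Lemma~\ref{removal} into a gain of $\sqrt{\log n}$.

\begin{proposition}\label{outer}
Assume \eqref{critical}, and put
$$
t=\begin{cases}a/\sqrt{\log n}+n^{-1/20}&\text{if }k\le n^{0.7},\\ a\log n&\text{if }k>n^{0.7}.\end{cases}
$$
Then there is $S\subset\{1,\dots,m\}$ with $\#S=k$ such that, identifying $\R^S$ with $\R^k$,
$$
P_SD\subset C\big(tB_1^k+\sqrt{k/n}\,B_2^k\big).
$$
\end{proposition}

\begin{proof}
Take $P$ and $D'$ from Lemma~\ref{removal}. Let $\delta=4000k/m\le1$, and let $\Sigma$ be a random subset of $\{1,\dots,m\}$ of density $\delta$. The function $\psi(s)=\min\{ts^2/\delta,|s|\}$ is $2$-Lipschitz. For a set of indices $J$ write
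$$
\Psi(J)=\sup_{x\in D'}\sum_{i\in J}\psi(x_i).
$$
Since $D'\subset RB_2^m$, we always have $\Psi(J)\le R^2t/\delta$.

We claim that, with probability at least $0.8$, the set $\Sigma$ contains a subset $S_0$ with
\begin{equation}\label{claim}
\#S_0\ge2k\qquad\text{and}\qquad\Psi(S_0)\le Ct .
\end{equation}
If $k>n^{0.7}$, then Lemma~\ref{selector} and \eqref{ideal} give $\E\Psi(\Sigma)\lesssim t+w(D')\lesssim t$. By the inequalities of Markov and Chebyshev, we may take $S_0=\Sigma$. Steps 1--3 prove the claim for $k\le n^{0.7}$.

\smallskip
\emph{Step 1. The first selection.}
Put
$$
p=n^{-1/100},\qquad\theta=\delta/p\lesssim n^{-0.29},\qquad t_0=a/\sqrt{\log n}.
$$
We generate $\Sigma$ by choosing a random set $J$ of density $p$, and then a random subset of $J$ of density $\theta$.

We may realize $J$ as $\{i\ |\ |g_i|>\tau\}$, where $\mathbb P(|g_1|>\tau)=p$, so that $\tau\gtrsim\sqrt{\log n}$. Given $J$ and the signs $\eps_i$ of $g_i$ for $i\in J$, the conditional mean of $g$ is $\mu P_J\eps$, with a constant $\mu\ge\tau$. Jensen's inequality and Lemma~\ref{removal} yield
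$$
\E h_{D'\cap\rho B_2^m}(P_J\eps)\le w(D'\cap\rho B_2^m)/\mu\lesssim t_0 .
$$
Also $\E\Psi(J)\lesssim t/\theta+a\log n$, by Lemma~\ref{selector} and \eqref{ideal}. Hence, with probability at least $0.9$,
\begin{equation}\label{goodJ}
\#J\ge\frac{pm}2,\qquad\E_\eps h_{D'\cap\rho B_2^m}(P_J\eps)\lesssim t_0,\qquad\Psi(J)\lesssim\frac t\theta+a\log n .
\end{equation}
Fix such a set $J$. In Steps 2 and 3, $\eps$ is uniform on $\{-1,1\}^J\subset\R^m$.

\smallskip
\emph{Step 2. An odd error term.}
Let $u$ be uniform on $[-1,1]^J\subset\R^m$. By convexity, $\E h_{D'\cap\rho B_2^m}(u)\le\E h_{D'\cap\rho B_2^m}(\eps)$. So there is an absolute constant $C_1$ such that $h_{D'\cap\rho B_2^m}(u)\le C_1t_0$ with probability at least $1/2$. Consider the closed symmetric convex set
$$
V=\{y\in\R^m\ |\ h_{D'}(y)\le C_1t_0\}.
$$
By \eqref{infconv}, $\dist(u,V)\le C_1t_0/\rho\lesssim\sqrt k$ with probability at least $1/2$. This distance has variance at most $1$, so $\E\dist(u,V)^2\lesssim k$.

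Let $r(u)$ be $u$ minus its nearest point in $V$. The map $r$ is odd and $1$-Lipschitz. Define
$$
Y(\eps)=2\,\E\big(r(u)\ \big|\ \operatorname{sign}u=\eps\big).
$$
Then $Y$ is odd and $\E\|Y\|_2^2\lesssim k$. Since $\E(u\ |\ \operatorname{sign}u=\eps)=\eps/2$, we also have $\eps-Y(\eps)\in2V$. The Walsh expansion of an odd function contains only odd degrees. Thus
\begin{equation}\label{walsh}
\eps-\Lambda\eps-Z(\eps)\in2V,\qquad\|\Lambda\|_{HS}^2+\E\|Z\|_2^2\lesssim k,
\end{equation}
where $\Lambda:\R^J\to\R^m$ is linear and all Walsh monomials of $Z$ have degree at least three. For every unit vector $v$, the function $\langle v,r(u)\rangle$ is centered and $1$-Lipschitz, whence
$$
\|\Lambda^Tv\|_2^2\le\E\langle v,Y\rangle^2\le4\,\E\langle v,r(u)\rangle^2\le4 .
$$
So $\|\Lambda\|\le2$.

\smallskip
\emph{Step 3. The second selection.}
Let $J_1\subset J$ index the $\lceil\#J/2\rceil$ shortest columns of $\Lambda$. For $i\in J_1$ we have $\|\Lambda e_i\|_2^2\lesssim k/\#J\lesssim\theta$. Put $S_0=\Sigma\cap J_1$. This is a random subset of $J_1$ of density $\theta$.

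Averaging \eqref{walsh} over the signs outside $S_0$ gives
$$
P_{S_0}\eps\in2V+\Lambda P_{S_0}\eps+Z_{S_0}(\eps),
$$
where $Z_{S_0}$ consists of the monomials of $Z$ supported in $S_0$. Each monomial survives with probability at most $\theta^3$. Therefore
$$
\E h_{D'}(Z_{S_0})\le R\big(\theta^3\,\E\|Z\|_2^2\big)^{1/2}\lesssim\big(n^{-0.87}n^{0.7}\big)^{1/2}\le n^{-1/20}.
$$
For the linear part we use \eqref{ideal}, Fact~\ref{chernoff} and Lemma~\ref{removal}:
$$
\E h_{D'}(\Lambda P_{S_0}\eps)\lesssim w(D')\,\E\|\Lambda P_{S_0}\|\lesssim a\log n\,\sqrt{\theta\log n}\lesssim t_0 .
$$
Consequently $\E h_{D'}(P_{S_0}\eps)\lesssim t$. By Lemma~\ref{selector} and \eqref{goodJ},
$$
\E\Psi(S_0)\lesssim\theta\,\Psi(J)+t\lesssim t+\theta a\log n\lesssim t .
$$
Moreover, $\#S_0$ is binomial with mean at least $\delta m/4=1000k$. So \eqref{claim} holds with conditional probability at least $0.9$, and the claim is proved.

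\smallskip
\emph{Step 4. The discarded directions.}
This step applies to both ranges of $k$. It is the argument of Kashin and Tzafriri \cite{KT}. Let $F$ be the range of $I-P$. Lemma~\ref{selector}, applied to $F\cap B_2^m$ and the function $|s|$, gives
$$
\E\sup_{v\in F\cap B_2^m}\|P_\Sigma v\|_1\le\delta\sqrt m+4\sqrt{\delta\dim F}\lesssim\sqrt{\delta k}.
$$
By Markov's inequality and duality, there is a set $S_0$ which satisfies \eqref{claim} and also
$$
\|(I-P)y\|_2\lesssim\sqrt{\delta k}\,\|y\|_\infty\qquad\text{for all }y\in\R^{S_0}.
$$
Take the weights $\lambda_i$ from Fact~\ref{groth}, and let $S\subset S_0$ index the $k$ smallest ones. These are at most $1/k$, so $\|P_S(I-P)\|=\|(I-P)P_S\|\lesssim\sqrt\delta$.

Finally, let $x\in D$ and $x'=Px$. Then $\|P_S(x-x')\|_2\lesssim\sqrt\delta$ and $\sum_{i\in S}\psi(x_i')\lesssim t$. By the definition of $\psi$, the coordinates of $P_Sx'$ of modulus at least $\delta/t$ form a vector of $\ell_1$-norm $O(t)$. The remaining ones form a vector of Euclidean norm $O(\sqrt\delta)$. As $\delta\sim k/n$, the proposition follows.
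\end{proof}

We turn to the inner inclusion. The local width concerns only $K-K$, and a volume argument transfers the resulting ball to a fiber of $K$ itself.

\begin{proposition}\label{inner}
Assume that $a:=w(D\cap\rho B_2^m)\ge50\rho\sqrt k$, and let $\#S=k$. Then there is a linear map $G:\R^m\to\R^k$ such that
\begin{enumerate}
\item[(i)] $GD\subset C\big(w(D)+\sqrt k\big)B_2^k$ and $\|GP_S\|\lesssim\sqrt k$;
\item[(ii)] for some $y\in\R^S$, the set $\{Gx\ |\ x\in K,\ P_Sx=y\}$ contains a translate of $caB_2^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D_0=D\cap\rho B_2^m\cap\ker P_S$. By Lemma~\ref{section}, $w(D_0)\ge(a-4\rho\sqrt k)/5$. Let $G_0$ be a $2k\times m$ standard Gaussian matrix. The minimum of $h_{G_0D_0}$ on the sphere is a $\rho$-Lipschitz function of $G_0$. By Fact~\ref{gordon} and Chebyshev's inequality, with probability at least $3/4$ it is not smaller than
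$$
\frac{a-4\rho\sqrt k}5-\rho\sqrt{2k}-2\rho\ge\frac a{10}.
$$
Apply also the second part of Fact~\ref{gordon} to $D$ and to $P_SB_2^m$, together with Markov's inequality. We find a realization of $G_0$ with
$$
\frac a{10}B_2^{2k}\subset G_0D_0,\qquad G_0D\subset C\big(w(D)+\sqrt k\big)B_2^{2k},\qquad\|G_0P_S\|\lesssim\sqrt k .
$$

Let $W=\{(P_Sx,G_0x)\ |\ x\in K\}\subset\R^k\times\R^{2k}$. Then $W-W$ contains $U=\{0\}\times\frac a{10}B_2^{2k}$, and $W$ is a convex body. Fact~\ref{volume}(i) provides a symmetric body $W_0$ and a point $(y,z)$ with
$$
(y,z)+W_0\subset W,\qquad|W_0|\ge8^{-3k}|W-W| .
$$
Take a maximal family of points of $U$ whose differences lie outside $W_0$. The translates of $\frac12W_0$ by these points are disjoint. They lie in $\frac54(W-W)$, because $2W_0\subset W-W$. So there are at most $20^{3k}$ points.

By maximality, the translates of $W_1=W_0\cap2U$ by these points cover $U$. Hence $|W_1|\ge20^{-3k}|U|$, with volumes taken in $\R^{2k}$. Since $W_1\subset2U$, Fact~\ref{volume}(ii) gives $\Pi:\R^{2k}\to\R^k$ with $\|\Pi\|\le1$ and $\Pi W_1\supset caB_2^k$. The map $G=\Pi G_0$ has the required properties.
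\end{proof}

\section{Proof of the main theorem.}

In this section we prove Theorem~\ref{structure} and all the upper bounds. The lower bounds are proved in Section~\ref{sharpness}.

\begin{proof}[Proof of Theorem~\ref{structure}]
By Fact~\ref{DR} we may replace $K$ by a body satisfying \eqref{position}.

Suppose first that $w(D)\ge50R\sqrt k$. Apply Proposition~\ref{inner} with $\rho=R$ and any $S$. Then $GK$ contains a ball of radius $c\,w(D)$ and has diameter at most $Cw(D)$. This gives (a).

Now suppose that $w(D)<50R\sqrt k$. The function $\rho\mapsto w(D\cap\rho B_2^m)/\rho$ is continuous. For small $\rho$ it equals $\E\|g\|_2$, which exceeds $50\sqrt k$. Hence \eqref{critical} holds for some $\rho<R$. Let $S$ and $t$ be given by Proposition~\ref{outer}. Since $P_SD$ contains a unit vector, $1\lesssim t+\sqrt{k/n}$. With $c_0$ small and $n_0$ large, it follows that
$$
t\gtrsim1\qquad\text{and}\qquad t\sim a\kappa/\sqrt k .
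$$
Multiplying $t$ by a constant, we may assume that $t\ge1$.

Let $G$ be given by Proposition~\ref{inner} for this $S$. Since $w(D)\lesssim\sqrt k$,
$$
d_{BM}(GK,B_2^k)\lesssim\sqrt k/a\sim\kappa/t .
$$
So we take $T_2=G$.

To construct $T_1$, identify $\R^S$ with $\R^k$ and put $T=P_S+G/\sqrt n$. By Proposition~\ref{inner}(ii), $TK$ contains a ball of radius $ca/\sqrt n$. The restriction of $T$ to $\R^S$ is $I+H$, where $\|H\|\le C\sqrt{k/n}\le1/2$. Set $A=(I+H)^{-1}T$. Then $A$ is the identity on $\R^S$, so $AK\supset B_1^k$. Also $AK\supset z+c(a/\sqrt n)B_2^k$ for some $z$. Define $T_1x=Ax-z/2$. By convexity,
$$
T_1K\supset\frac12\Big(B_1^k+\frac{ca}{\sqrt n}B_2^k\Big),\qquad\text{where}\quad\frac a{\sqrt n}\sim\frac t\kappa\sqrt{\frac kn}.
$$

Since $z/2\in AK$, we have $T_1K\subset AD$. For $x\in D$, Proposition~\ref{inner}(i) gives $\|Tx-P_Sx\|_2\lesssim\sqrt{k/n}$. In particular $\|Tx\|_2\lesssim1$, and so $\|Ax-Tx\|_2\le2\|H\|\|Tx\|_2\lesssim\sqrt{k/n}$. Thus
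$$
T_1K\subset P_SD+C\sqrt{k/n}\,B_2^k,
$$
and Proposition~\ref{outer} yields the outer inclusion in (b).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and \ref{mod}]
Since $d_m\le d_{BM}$, it is enough to bound $\delta_k(K,L)$. John's theorem settles the case $n<n_0$.

Let $k>c_0n$. Then it suffices to show that $\delta_k(K,L)\lesssim k$. For symmetric bodies this is again John's theorem. For general bodies and $k\le3n/4$, Fact~\ref{DR} gives images of both bodies between $B_1^k$ and $C_0\sqrt kB_1^k$, so $\delta_k(K,L)\le C_0^2k$.

Now let $n\ge n_0$ and $k\le c_0n$, and put $s=k/\sqrt n$. For $k>n^{0.7}$ we have $\sqrt k\log n\lesssim k^2/n$. So in both ranges of $k$,
\begin{equation}\label{kappaphi}
\max\{1,\kappa,s^2\}\lesssim\varphi(k,n).
\end{equation}
By Theorem~\ref{structure}, every body has a $k$-dimensional projection at distance $O(\max\{1,\kappa\})$ from $B_2^k$. This finishes the proof if one of the bodies satisfies (a).

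Assume that $K$ and $L$ satisfy (b), with parameters $\alpha$ and $\beta$, where $1\le\alpha\le\beta$. If $\alpha\beta\ge\kappa$, we use the maps $T_2$ and obtain
$$
\delta_k(K,L)\lesssim\frac\kappa\alpha\cdot\frac\kappa\beta\le\kappa .
$$
If $\alpha\beta<\kappa$, let $K_1,L_1$ be the images under the respective maps $T_1$. The ball $\sqrt{k/n}\,B_2^k$ lies both in $sB_1^k$ and in $C(\kappa/\beta)L_1$. Therefore
$$
L_1\subset C(\beta+s)K_1,\qquad K_1\subset C\big(\alpha+\min\{s,\kappa/\beta\}\big)L_1 .
$$
For $\beta\le s$ this gives $d_{BM}(K_1,L_1)\lesssim s^2$. For $\beta>s$ it gives $d_{BM}(K_1,L_1)\lesssim\alpha\beta+\kappa\le2\kappa$. In view of \eqref{kappaphi}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dual}]
We have $k+2\le3n/4$ and $\varphi(k+2,n)\lesssim\varphi(k,n)$. Apply Theorem~\ref{main} to the polar bodies. We get linear surjections $P,Q:\R^n\to\R^{k+2}$, vectors $u,v$ and $\lambda\lesssim\varphi(k,n)$ with
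$$
PK^\circ-u\subset QL^\circ-v\subset\lambda(PK^\circ-u).
$$
Compose with a linear surjection onto $\R^k$ which vanishes at $u$ and $v$. This gives $P'K^\circ\subset Q'L^\circ\subset\lambda P'K^\circ$ for linear surjections $P',Q':\R^n\to\R^k$. The polar of $P'K^\circ$ is $\{y\ |\ (P')^Ty\in K\}$, a linear copy of a section of $K$, and similarly for $L$. Taking polars gives the desired inclusions. Optimality follows by duality from the lower bound for $\Delta(k,n)$.
\end{proof}

\section{Sharpness.}\label{sharpness}

The volume estimate of \cite{BF,CP,G88} shows that
$$
\vr(B_2^k,QB_1^n)\gtrsim\sqrt{\frac k{\log(en/k)}}
$$
for every projection $Q$ of rank $k$. Volume ratios are at least $1$, and $d_m\le d_{BM}$. So the lower bounds in Theorems~\ref{main} and \ref{mod} follow from the next result, in which a single pair of Gluskin-type polytopes \cite{G81} serves all dimensions.

\begin{theorem}\label{lower}
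For every $n$ there are centrally symmetric convex bodies $K,L\subset\R^n$ such that, for all $k\le n$ and all projections $P,Q$ of rank $k$,
$$
d_m(PK,QL)\gtrsim k^2/n .
$$
\end{theorem}

We need a version of Maurey's empirical method in which the approximating coefficients depend only on the order of the lengths of the vectors.

\begin{lemma}\label{maurey}
For $1\le j\le N$ there is a set $\mathcal X\subset\R^N$ with $\#\mathcal X\le e^{6j}$ and the following property. Let $v_1,\dots,v_N\in\R^j$ have non-increasing lengths and satisfy $\sum_i\|v_i\|_2^2\le jb^2$. Then for every $x\in B_1^N$ there is $x'\in\mathcal X$ with
$$
\Big\|\sum_{i\le N}(x_i-x_i')v_i\Big\|_2\le\frac{2b}{\sqrt j}.
$$
\end{lemma}

\begin{proof}
Put $\eta_i=\max\{i,j\}/j^2$, and let $\mathcal X$ consist of all $x'\in3B_1^N$ with $x_i'\in\eta_i\mathbb Z$ for every $i$. Its elements correspond to integer vectors $z$ with $\sum_i|z_i|\max\{1,i/j\}\le3j$. With $q_i=\exp(-\max\{1,i/j\})$ we have $\sum_iq_i\le2j/e$, so
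$$
\#\mathcal X\le e^{3j}\prod_i\sum_{z\in\mathbb Z}q_i^{|z|}\le\exp\Big(3j+4\sum_iq_i\Big)\le e^{6j}.
$$

Round each $x_i$, independently and without bias, to one of the two neighboring points $x_i'$ of $\eta_i\mathbb Z$. Then $\E\|x'\|_1\le1$ and $\operatorname{Var}x_i'\le\min\{\eta_i^2/4,\eta_i|x_i|\}$. Since $\|v_i\|_2^2\le jb^2/i$,
$$
\E\Big\|\sum_i(x_i-x_i')v_i\Big\|_2^2\le\frac1{4j^2}\sum_{i\le j}\|v_i\|_2^2+\frac{b^2}j\sum_{i>j}|x_i|\le\frac{5b^2}{4j}.
$$
By Markov's inequality, $x'$ has the required properties with probability at least $1-\frac13-\frac5{16}>0$.
\end{proof}

Let $N=4n$, and let $\Gamma,\Gamma'$ be independent $n\times N$ standard Gaussian matrices. Put $K=\Gamma B_1^N$ and $L=\Gamma'B_1^N$. Let $\Omega_0$ be the event that all $n$ singular values of both matrices lie in $[\sqrt n/2,4\sqrt n]$. By Fact~\ref{gordon} and the Poincar\'e inequality, its probability tends to $1$. On $\Omega_0$,
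\begin{equation}\label{radii}
\tfrac14B_2^n\subset K\subset4\sqrt nB_2^n,\qquad\tfrac14B_2^n\subset L\subset4\sqrt nB_2^n .
\end{equation}

\begin{lemma}\label{nomap}
There is an absolute constant $\sigma\in(0,1)$ with the following property. For each integer $j$ with $\log N\le j\le n$, the probability that $\Omega_0$ holds and there exist $j\times n$ matrices $U,A$ with
$$
UU^T=I,\qquad\|A\|\le\sigma j/\sqrt n,\qquad UK\subset AL,
$$
is at most $e^{-jn}$.
\end{lemma}

\begin{proof}
Condition on $\Gamma'$, and suppose that the event occurs. The columns $v_i$ of $A\Gamma'$ satisfy $\sum_i\|v_i\|_2^2\le jb^2$, with $b=4\sigma j$. Each column of $U\Gamma$ belongs to $A\Gamma'B_1^N$. Apply Lemma~\ref{maurey} to each of these columns, after ordering the $v_i$ by length. We obtain an $N\times N$ matrix $X$ with
\begin{equation}\label{approx}
\|U\Gamma-A\Gamma'X\|_{HS}\le16\sigma\sqrt{jn}.
\end{equation}
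The matrix $X$ belongs to a deterministic family of at most $N!\,e^{6jN}\le e^{28jn}$ matrices.

We now eliminate $A$. The kernel of $\Gamma'X$ has dimension at least $3n$. For each $X$ in the family, fix an $N\times3n$ matrix $V_X$ with orthonormal columns in this kernel. It does not depend on $\Gamma$. Multiplying by $V_X$ in \eqref{approx} gives
$$
\|U\Gamma V_X\|_{HS}\le16\sigma\sqrt{jn}.
$$
The set of $j\times n$ matrices with orthonormal rows has a $\sigma$-net in the operator norm with at most $(3/\sigma)^{jn}$ elements. Since $\|\Gamma\|\le4\sqrt n$, some element $U_0$ of this net satisfies
$$
\|U_0\Gamma V_X\|_{HS}\le20\sigma\sqrt{jn}.
$$
For fixed $U_0$ and $X$, the matrix $U_0\Gamma V_X$ is a standard Gaussian vector in dimension $3jn$. So the last inequality has probability at most $(C\sigma)^{3jn}$. The union bound gives
$$
e^{28jn}(3/\sigma)^{jn}(C\sigma)^{3jn}\le e^{-jn}
$$
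if $\sigma$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Since $d_m\ge1$, we may assume that $n$ is large and $k\ge\sqrt n$. Fix an outcome in $\Omega_0$ for which none of the events of Lemma~\ref{nomap} occurs, for either order of $K$ and $L$.

We may regard $P,Q$ as $k\times n$ matrices with orthonormal rows. Let $T$ be an invertible linear map with $TPK\subset QL$, and let $s_1\ge\dots\ge s_k$ be its singular values. By \eqref{radii}, $s_1\le16\sqrt n$.

For $j\le k$, the singular value decomposition provides $j\times k$ matrices $U_j,V_j$ with orthonormal rows such that $V_jT=\operatorname{diag}(s_1,\dots,s_j)U_j$. Hence
$$
U_jPK\subset AL,\qquad\text{where }A=\operatorname{diag}(s_1,\dots,s_j)^{-1}V_jQ\ \text{ and }\ \|A\|=1/s_j .
$$
By the choice of the outcome, $s_j\le\sqrt n/(\sigma j)$ whenever $\log N\le j\le k$. Therefore
$$
|\det T|\le(C\sqrt n)^k\,\frac{\lceil\log N\rceil!}{k!}\le\Big(\frac{C'\sqrt n}k\Big)^k,
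$$
where the last step uses $k\ge\sqrt n$. For symmetric bodies, linear maps suffice in the definition of the volume ratio. Thus
$$
\vr(QL,PK)\gtrsim\frac k{\sqrt n}\Big(\frac{|QL|}{|PK|}\Big)^{1/k}.
$$
The same inequality holds with $PK$ and $QL$ exchanged. Multiplying the two proves the theorem.
\end{proof}

\section{Concluding remarks.}

Theorem~\ref{structure} also gives information on the projection volume ratio introduced in \cite{GLMP},
$$
\pvr_k(K)=\sup_L\inf_{P,Q}\vr(PK,QL).
$$
It was shown there that
$$
\pvr_k(B_1^n)\lesssim\min\Big\{\sqrt k,\ \max\Big\{\frac k{\sqrt n},\sqrt{\frac nk}\log n\Big\}\Big\}.
$$
The following bound lowers the exponent whenever $k=n^\gamma$ with $0<\gamma<2/3$.

\begin{corollary}
For $1\le k\le n$,
$$
\pvr_k(B_1^n)\lesssim\max\left\{1,\ \Big(\frac k{\log(en/k)}\Big)^{1/4},\ \frac k{\sqrt n}\right\}.
$$
\end{corollary}

\begin{proof}
For $n<n_0$ or $k>c_0n$, use the bound $C\sqrt k$ quoted above. Otherwise apply Theorem~\ref{structure} to $L$, and recall that $\vr(B_1^k,B_2^k)\lesssim1$. Case (a) is then immediate. In case (b),
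$$
\vr(B_1^k,T_1L)\lesssim t+k/\sqrt n\qquad\text{and}\qquad\vr(B_1^k,T_2L)\lesssim\kappa/t .
$$
The smaller of the two is $O(\sqrt\kappa+k/\sqrt n)$, and \eqref{kappaphi} finishes the proof.
\end{proof}

The restriction $k\le3n/4$ for non-symmetric bodies enters only through Fact~\ref{DR}. That fact holds with any $\lambda<1$ in place of $3/4$, and hence so do our results, with constants depending on $\lambda$. Our argument does not reach the non-symmetric case $k=n$. There Bizeul and Klartag \cite{BK} proved the bound $n$ up to a power of $\log n$.

\end{document}
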